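\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lk}{lk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Parallel duals for Whitney disks and the barbell diffeomorphism}
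\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R35, 57R52, 57R50}
\keywords{4-sphere, barbell, pseudo-isotopy, Whitney disk}

\begin{abstract}
Gabai and Hartman showed that two particular finger-Whitney systems, one of them the double cross, generate the barbell diffeomorphism $\beta$ of the 4-sphere. We treat every system whose disks miss a parallel copy of the ascending spheres, with any number of eyes and disks, in any compact simply connected 4-manifold. Such a system generates either the trivial pseudo-isotopy or that of $\beta$. When the finger and Whitney disks agree near their boundaries, we give a homological formula that decides which. As an application we compute the error in Quinn's disk replacement criterion for untwisted replacements. It is an explicit power of $\beta$, and it vanishes in every closed simply connected 4-manifold with $b_2>0$.
\end{abstract}

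\maketitle

\section{Introduction}

The subject of this paper is how to recognize the barbell diffeomorphism $\beta$ of $S^4$ from a Hatcher-Wagoner family. The class $\beta$ is due to Budney and Gabai \cite{BG}. It satisfies $\beta^2=1$ \cite{BG,GH}, it agrees with Watanabe's theta graph class and with Gay's twist along a Montesinos twin \cite{Gay2,Ko}, and its nontriviality has been announced in \cite{GGH}. A Hatcher-Wagoner family with 2- and 3-handles is encoded by a finger-Whitney system $(\mR,\mG,\mF,\mW)$, which lists the descending spheres, the ascending spheres, the finger disks and the Whitney disks in a middle level. Gabai and Hartman \cite{GaH} recently showed that two such systems generate $\beta$. One has a single eye and is the example of \cite[\S7]{GGHKP}. The other, the \emph{double cross}, has two eyes, and \cite[Theorem 5.2]{GaH} joins it to the first by an explicit 2-parameter family.

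These examples have a feature in common: all of their disks miss a parallel copy of $\mG$ that is geometrically dual to $\mR$. We call such a copy a \emph{parallel dual} (Definition \ref{D: parallel}). We show that this feature alone determines the pseudo-isotopy up to $\beta$, however many disks there are and however they are knotted. Write $P(\mF,\mW)\in\pi_0\mP(X)$ for the pseudo-isotopy generated by a system. Write $\beta_X$ for the pseudo-isotopy from the identity to $\beta$ that is supported in a 4-ball of $X$.

\begin{theorem}\label{T: main}
Let $X$ be a compact, oriented, simply connected smooth 4-manifold, and let $(\mR,\mG,\mF,\mW)$ be a finger-Whitney system in $X\#^kS^2\times S^2$ that has a parallel dual.
\begin{enumerate}
\item $P(\mF,\mW)$ is $1$ or $\beta_X$.
\item If the intersection form of $X$ is nonzero mod $2$, then $\beta_X=1$, and so $P(\mF,\mW)=1$.
\item If the intersection form vanishes mod $2$, and $\mF=\{f_a\}$ and $\mW=\{w_a\}$ agree near their boundaries, then $P(\mF,\mW)=\beta_X^{\,\eps(\mF,\mW)}$, where
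\[
\eps(\mF,\mW)=\sum_{a\ \mathrm{diagonal}}\lk(w_a-f_a,\ell_a)+\sum_{a<b\ \mathrm{opposite}}|w_a\cap f_b| \pmod 2 .
\]
\end{enumerate}
\end{theorem}

A disk is \emph{diagonal} if it pairs points of some $R_i\cap G_i$. Two disks are \emph{opposite} if they pair points of $R_i\cap G_j$ and $R_j\cap G_i$, where $i=j$ is allowed. The loop $\ell_a$ is an accessory loop in $\mR\cup\mG$ (Definition \ref{D: eps}). The two examples of \cite{GaH} are the simplest systems in which the first sum, respectively the second, is nonzero. For $X=S^4$ the number $\eps$ equals the invariant $\mD$ of Gabai, Gay and Hartman (Remark \ref{R: D}). Equality in $\pi_0\mP(X)$ means that the Hatcher-Wagoner families are joined by a 2-parameter family, so Theorem \ref{T: main} contains the statement of \cite[Theorem 5.2]{GaH}.

Quinn's disk replacement criterion \cite[\S4.5]{Qu} asserts that Whitney disks may be exchanged for disks with the same boundaries and disjoint interiors without changing the pseudo-isotopy. A gap in its proof was found in \cite{GGHKP}, where the criterion is posed as Problem 7.1, and a counterexample in $S^4$ is announced in \cite{GGH}. We settle the criterion, in terms of $\beta_X$, for replacements that do not twist about $\mR$ or $\mG$ (Corollary \ref{C: DRC}). It is true for every closed simply connected 4-manifold with $b_2>0$. In general the error is $\beta_X$ raised to a linking number.

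The proof trades 2- and 3-handles for 1- and 2-handles. Passing in the other direction, from loops of circles to loops of spheres, is studied in \cite{Gay,FGHK,GaH}. We convert annuli and disks into loops of circles and arcs by the shrinking argument behind the light bulb theorems of Budney--Gabai \cite{BG} and Kosanovi\'c--Teichner \cite{KT}. For $X=S^4$, our Proposition \ref{P: 12} is the theorem of Gay and Hartman on the 1-2 subgroup \cite{GH}. Barbells with unlinked cuffs were computed by Kosanovi\'c \cite{Ko}.

Some hypothesis is needed in Theorem \ref{T: main}, since Kang, Park and Taniguchi \cite{KPT} have found a diffeomorphism of $S^4$ outside the 1-2 subgroup. Our hypothesis places no restriction on the homotopy classes of the Whitney disks (Proposition \ref{P: realize}). We do not treat twisted replacements, or duals that are disjoint from $\mG$ without being parallel to it. We neither prove nor use that $\beta\neq1$.

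\section{Preliminaries}

Manifolds are smooth and oriented, and $X$ is compact and simply connected. Diffeomorphisms and isotopies of 4-manifolds fix the boundary. We write $\nu$ for a tubular neighborhood. The group $\mP(X)$ consists of the diffeomorphisms of $X\times[0,1]$ that fix $X\times0\cup\partial X\times[0,1]$, and the \emph{top} of a pseudo-isotopy is its restriction to $X\times1$. Families of submanifolds $\{A_i\}$ and $\{B_j\}$ are \emph{dual} if they are transverse and $|A_i\cap B_j|=\delta_{ij}$.

\subsection{Spinning and barbells.}

\begin{definition}
Let $L$ be a compact 1-manifold properly embedded in a 4-manifold $H$. Let $\Sigma$ be a generically immersed sphere in $H\setminus L$, and let $g$ be an arc from $L$ to $\Sigma$, called the \emph{bar}. To \emph{spin} $L$ around $\Sigma$ is to push a short piece of $L$ along $g$, sweep it once across $\Sigma$, and pull it back. For a generic sweep this is a loop of embeddings. If $\Sigma$ is a small meridian sphere of $L$, we call the loop a \emph{twirl} and regard both ends of its bar as lying on $L$.
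\end{definition}

The next lemma goes back to Dax \cite{Dax}; see \cite{Ga2} and \cite[\S2]{Ko}.

\begin{lemma}\label{L: Dax}
Suppose that a loop of embeddings of $L$ is null-homotopic in the space of all maps, relative to $\partial L$. A generic null-homotopy has finitely many nonembedded members, each an immersion with one double point. The loop is a product of twirls and their inverses, one for each double point, and the bar of each is traced out by the two points that collide. Up to inversion, a twirl depends only on the homotopy class of its bar. If $L$ is an arc and $H$ is simply connected, every twirl is trivial. \qed
\end{lemma}

A \emph{barbell} consists of two disjoint oriented spheres $C_1,C_2$ with trivial normal bundles, the \emph{cuffs}, and a bar $g$ from $C_1$ to $C_2$. We write $\beta[C_1,C_2,g]$ for the isotopy class of its diffeomorphism. We use the following facts from \cite[\S5]{BG}.
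\begin{enumerate}
\item[(B1)] If $\Sigma$ is embedded with trivial normal bundle, spinning around $\Sigma$ lifts to a loop of framed embeddings. Isotopy extension then gives, on the exterior of $L$, the barbell diffeomorphism whose cuffs are a meridian sphere of $L$ and $\Sigma$.
\item[(B2)] The class depends only on the isotopy class of the barbell. Reversing the orientation of a cuff, or exchanging the cuffs, at most inverts it. It is trivial if a cuff bounds a 3-ball whose interior misses the barbell.
\item[(B3)] It changes the relative homology class of a properly embedded surface $S$ by $\pm(S\cdot C_1)C_2\pm(S\cdot C_2)C_1$.
\end{enumerate}
The space of framings of an arc relative to its ends is $\Omega SO(3)$, whose components are simply connected. So a loop of arcs has at most one framed lift, up to homotopy.

\begin{lemma}\label{L: additive}
Suppose that the first cuff is a tube sum $C\#_\delta C'$, along an arc $\delta$ from $C$ to $C'$, and that the solid tube misses $g$ and $C_2$. If $g$ starts on $C$, then
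\[
\beta[C\#_\delta C',C_2,g]=\beta[C,C_2,g]\,\beta[C',C_2,\delta^{-1}g].
\]
\end{lemma}

\begin{proof}
A regular neighborhood of $C\cup\delta\cup C'\cup g\cup C_2$ is the exterior of three arcs in $D^4$, with $C,C',C_2$ as their meridian spheres. All three diffeomorphisms come from spinning the third arc in the complement of the other two. That complement is simply connected. By Lemma \ref{L: Dax} a loop of arcs in it is determined by its class in $\pi_2$, and these classes add.
\end{proof}

Let $\beta\in\pi_0\Diff_\partial(D^4)\cong\pi_0\Diff^+(S^4)$ be given by a barbell whose cuffs $C_1,C_2$ bound disjoint 3-balls $A_1,A_2$, and whose bar crosses $A_2$ once and then $A_1$ once. This is the class considered in \cite{GaH}, and $\beta^2=1$ \cite{BG,GH,Ko}. In view of (B2), we may ignore orientations of cuffs whenever the answer is a power of $\beta$.

\begin{lemma}\label{L: unlinked}
Suppose that the cuffs of a barbell in $D^4$ bound disjoint 3-balls $A_1,A_2$ transverse to the bar $g$. Then $\beta[C_1,C_2,g]=\beta^e$, where $e$ is the number of pairs consisting of a crossing of $g$ with $A_2$ and a later crossing of $g$ with $A_1$.
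\end{lemma}

\begin{proof}
Shrink $A_1$ within itself onto a tree that joins the initial point of $g$ to the crossings. This exhibits $C_1$ as a tube sum of small spheres, one at the initial point and one around each crossing. Do the same for $C_2$. Lemma \ref{L: additive} gives a product of barbells, one for each pair of small spheres, and the bar of each crosses each of its two small balls at most once.

If the bar misses one of the balls, the factor is trivial by (B2). If it crosses the first ball before the second, that crossing can be removed by swinging the initial segment around the cuff, so the factor is again trivial. Homotopic arcs in a 4-manifold are isotopic, so each of the $e$ remaining factors is $\beta^{\pm1}$.
\end{proof}

For a word $g$ in letters $x_1,\dots,x_k$, let $m_i(g)$ be the exponent sum of $x_i$. Let $m_{li}(g)$ be the coefficient of $X_lX_i$ in the Magnus expansion $x_r\mapsto1+X_r$. For $l\ne i$ this counts, mod 2, the pairs consisting of a letter $x_l^{\pm1}$ and a later letter $x_i^{\pm1}$. Also $m_{ii}(g)=\binom{m_i(g)}2$. From $m_{li}(uv)=m_{li}(u)+m_{li}(v)+m_l(u)m_i(v)$ we obtain
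\begin{equation}\label{E: second difference}
m_{li}(g)+m_{li}(ug)+m_{li}(gv)+m_{li}(ugv)\equiv m_l(u)\,m_i(v)\pmod2 .
\end{equation}

\begin{lemma}\label{L: words}
Let spheres $U_1,\dots,U_k\subset D^4$ bound disjoint 3-balls $V_1,\dots,V_k$, where $V_i$ meets $\nu(U_i)=U_i\times D^2$ in $U_i\times[0,1]$. Consider a barbell with cuffs $U_i\times\zeta$ and $U_l\times\zeta'$, where $\zeta,\zeta'\in\partial D^2\setminus\{1\}$. Suppose that its bar lies outside all the $\nu(U_r)$, and let $g$ be the word that records its crossings with the $V_r$. Then its diffeomorphism is
\[
\beta^{\,m_{li}(g)+\eta\, m_i(g)} .
\]
Here $\eta=0$ if $i\neq l$. If $i=l$, then $\eta$ is $0$ for one order of $\zeta,\zeta'$ along $\partial D^2\setminus\{1\}$ and $1$ for the other.
\end{lemma}

\begin{proof}
The cuff $U_i\times\zeta$ bounds the union of $U_i\times(\text{a chord from $\zeta$ to a point near $1$})$ and a parallel copy of $V_i\setminus\nu(U_i)$. The balls obtained in this way for the two cuffs can be chosen disjoint. If $i\ne l$, apply Lemma \ref{L: unlinked}.

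If $i=l$, the order of the two parallel copies is determined by that of $\zeta,\zeta'$, and is reversed with it. Suppose that $g$ has $n_+$ letters $x_i$ and $n_-$ letters $x_i^{-1}$. According to the order, Lemma \ref{L: unlinked} gives $e=\binom{n_++n_-}2+n_-$ or $e=\binom{n_++n_-}2+n_+$. The first is congruent to $\binom{n_+-n_-}2$ mod 2, and the two differ by $m_i(g)$.
\end{proof}

\subsection{Product structures.}
Let $Z$ be a cobordism with bottom $X$ that is diffeomorphic to $X\times[0,1]$. A \emph{product structure} on $Z$ is an isotopy class of diffeomorphisms $X\times[0,1]\to Z$ that are the identity on the bottom and standard over $\partial X$. The group $\pi_0\mP(X)$ acts freely and transitively on product structures by precomposition. A diffeomorphism $\Phi$ of cobordisms carries $\sigma$ to $\Phi_*\sigma=\Phi\circ\sigma\circ(\Phi|_X^{-1}\times\id)$. The first two facts below follow from the definitions. The third is the cancellation lemma with parameters \cite{Ce,HW}.
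\begin{enumerate}
\item[(P1)] Isotopic diffeomorphisms act in the same way. Two diffeomorphisms that agree on the bottom, and act in the same way on one product structure, are isotopic relative to the bottom.
\item[(P2)] Product structures $\sigma,\tau$ on stacked cobordisms give a product structure $\sigma\cup\tau$. If $\sigma$ is used to identify the two bottoms, then $\sigma P\cup\tau=(\sigma\cup\tau)P=\sigma\cup\tau P$ for all $P\in\pi_0\mP(X)$.
\item[(P3)] Suppose that $Z$ has handles of two adjacent indices, and that the attaching spheres of the upper handles are dual to the belt spheres of the lower ones. Cancellation gives a \emph{preferred} product structure. It is preserved by diffeomorphisms of the handle data, and by isotopies through dual attaching spheres.
\end{enumerate}

An isotopy of the framed attaching spheres of the upper handles extends to a diffeomorphism $\Psi$ between the resulting cobordisms that is the identity below the middle level. We call $\Psi$ the \emph{transport}. If the spheres are dual to the belt spheres at both ends of the isotopy, we define $P\in\pi_0\mP(X)$ by
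\[
\Psi_*\sigma_0=\sigma_1P,
\]
where $\sigma_0$ and $\sigma_1$ are the preferred structures. Up to a convention about inverses, $P$ is the pseudo-isotopy generated by the corresponding Hatcher-Wagoner family. It depends only on the homotopy class of the path. Concatenating paths multiplies the classes $P$, and $P=1$ for a path that stays dual.

Let $M=X\#^kS^2\times S^2$, and let $\mG=G_1\cup\dots\cup G_k$ be the standard spheres $S^2\times\mathrm{pt}$, so that surgery on $\mG$ gives $X$. For a system $\mR$ of $k$ disjoint framed spheres, let $Z(\mR,\mG)$ be the cobordism with middle level $M$, whose 2-handles have belt spheres $\mG$ and whose 3-handles are attached along $\mR$. A path $\mR_t$ whose ends are dual to $\mG$ has a class $P(\mR_t)\in\pi_0\mP(X)$.

\begin{definition}
A \emph{finger-Whitney system} $(\mR,\mG,\mF,\mW)$ consists of $\mR$ transverse to $\mG$, with $R_i\cdot G_j=\delta_{ij}$, and two complete systems $\mF$ and $\mW$ of disjoint framed Whitney disks for $\mR\cup\mG$. Let $\mR^{\mF}$ and $\mR^{\mW}$ be the results of the two sets of Whitney moves. Both are dual to $\mG$. We write $P(\mF,\mW)$ for the class of the path from $\mR^{\mF}$ through $\mR$ to $\mR^{\mW}$.
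\end{definition}

For a third system $\mW'$ we have $P(\mF,\mW')=P(\mW,\mW')P(\mF,\mW)$. This is Gabai's factorization \cite[Lemma 3.15]{Ga3}.

Taking tops gives an isomorphism $\pi_0\mP(D^4)\to\pi_0\Diff_\partial(D^4)$. Indeed, it is onto because $S^5$ has a unique smooth structure, and its kernel is a quotient of $\pi_0\Diff_\partial(D^5)\cong\Theta_6=0$ \cite{Ce,KM}. Let $\beta_X\in\pi_0\mP(X)$ be the class corresponding to $\beta$, implanted in an oriented 4-ball of $X$. It does not depend on the ball, and $\beta_X^2=1$.

\section{Loops of circles and the barbell.}

\begin{construction}\label{Con: 12}
Let $U\subset X$ be a $k$-component unlink of 2-spheres bounding disjoint 3-balls $V_i$, all contained in a 4-ball $D$. Let $Y$ be the result of surgery on $U$, with framed core circles $c'=c_1'\cup\dots\cup c_k'$. Write $Y=X^\circ\cup Y^\circ$, where $X^\circ$ is the closure of $X\setminus D$. Each $V_i$ closes up to a 3-sphere $B_i\subset Y^\circ$, and these spheres are dual to $c'$.

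The manifold $Y$ is the top of a cobordism $Z_1$ that consists of $k$ 1-handles with belt spheres $B_i$. Attaching 2-handles along $c'$ gives a cobordism $Z(c')$ with top $X$. We identify its bottom with $X$ by its preferred product structure $\sigma'$.

A path $\lambda$ of framed links in $Y$, whose ends are dual to the $B_i$, has a class $P(\lambda)\in\pi_0\mP(X)$. If $\lambda$ is a loop at $c'$, the top of $P(\lambda)$ is obtained by isotopy extension, followed by extension by the identity over $\nu(U)$. If moreover $\lambda$ is supported in $Y^\circ$, then $P(\lambda)$ is supported in $D$, so it is determined by its top in $\pi_0\Diff_\partial(D)$. \qed
\end{construction}

\begin{lemma}\label{L: twirl}
For any framing of $c'$, a twirl whose bar runs from $c_i'$ to $c_l'$ with word $g$ has $P=\beta_X^{\,m_{li}(g)+\eta m_i(g)}$, with $\eta$ as in Lemma \ref{L: words}.
\end{lemma}

\begin{proof}
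Since $\pi_1Y=\pi_1Y^\circ$, we may put the bar in $Y^\circ$. With any framing, surgery on $c'$ turns $Y^\circ$ into a 4-ball and the $B_r$ into 3-balls that span an unlink. The meridian spheres of $c'$ are parallel copies of the components of that unlink. Now apply (B1) and Lemma \ref{L: words}.
\end{proof}

\begin{lemma}\label{L: one eye}
Suppose that only the $i$-th circle moves during $\lambda$, and that the others are the $c_j'$. Then $P(\lambda)$ is the class of the path of the $i$-th circle in the manifold $X\#S^1\times S^3$ obtained from $Y$ by surgery on the others. In particular, $P(\lambda)=1$ if the $i$-th circle always meets $B_i$ transversely in one point.
\end{lemma}

\begin{proof}
The stationary circles miss $B_i$, so their 2-handles can be attached before the $i$-th 1-handle. This splits the cobordism into a lower part with $k-1$ canceling pairs and an upper part with one pair. The transport is the identity on the lower part, and the preferred structure is the union of the two preferred structures. Apply (P2).
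\end{proof}

\begin{proposition}\label{P: 12}
If both ends of $\lambda$ are $c'$, with any framings, then $P(\lambda)\in\{1,\beta_X\}$.
\end{proposition}

\begin{proof}
A homotopy of the underlying unframed loop lifts to framed paths, and paths of framings of $c'$ stay dual. So it suffices to check framed lifts of a set of generators of the group of unframed loops. By general position, every element of $\pi_1(\Map(S^1,Y),c_i')$ is realized by a loop of embeddings that moves only $c_i'$. By Lemma \ref{L: Dax}, these loops and the twirls generate. Lemmas \ref{L: twirl} and \ref{L: one eye} therefore reduce the problem to $k=1$.

In that case $\pi_1Y=\BZ$, and $\pi_2Y$ is generated by the translates of spheres in $X^\circ$. The group $\pi_1(\Map(S^1,Y),c')$ is generated by the rotation of the circle and by the image of $\pi_2Y$. Translates of a sphere by powers of $c'$ have the same image. So the group is generated by the rotation and by spinnings around spheres in $X^\circ$ along bars that miss $B_1$. These loops stay dual to $B_1$. By Lemma \ref{L: Dax} only twirls remain, and Lemma \ref{L: twirl} applies.
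\end{proof}

\begin{proposition}\label{P: dies}
If the intersection form of $X$ is nonzero mod $2$, then $\beta_X=1$.
\end{proposition}

\begin{proof}
Take $k=2$, and choose transverse immersed spheres $\Sigma_1,\Sigma_2\subset X^\circ$ with $\Sigma_1\cdot\Sigma_2$ odd. They may represent the same homology class. Let $\lambda_1$ spin $c_1'$ around $\Sigma_1$, along a bar that crosses $B_2$ once and misses $B_1$. Let $\lambda_2$ spin $c_2'$ around $\Sigma_2$, along a bar that crosses $B_1$ once and misses $B_2$. By Lemma \ref{L: one eye}, every framed lift of either loop has $P=1$. The same is then true of their commutator.

Running $\lambda_1$ and $\lambda_2$ with independent parameters gives a null-homotopy of the commutator in the space of maps. It has one double point for each point of $\Sigma_1\cap\Sigma_2$. The bar of the corresponding twirl runs from $c_1'$ through $B_2$ into $X^\circ$, and then through $B_1$ to $c_2'$. Its word is $x_2^{\pm1}x_1^{\pm1}$, so it contributes $\beta_X$ by Lemma \ref{L: twirl}. Hence $1=\beta_X^{|\Sigma_1\cap\Sigma_2|}=\beta_X$.
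\end{proof}

\section{Parallel duals and handle trading.}

\begin{definition}\label{D: parallel}
Let $\mR_0$ be dual to $\mG$. We say that $\mG'$ is \emph{parallel to $\mG$ along $\mR_0$} if $\mG'=\mG\times\{1/2\}$ for some tubular neighborhood $\mG\times D^2$ that meets $\mR_0$ in $k$ fibers. It is a \emph{parallel dual} for a path $\mR_t$ if, in addition, every $\mR_t$ is dual to $\mG'$.

A \emph{parallel dual} for a finger-Whitney system is a system $\mG'$ that is dual to $\mR$, disjoint from $\mF\cup\mW$, and parallel to $\mG$ along $\mR^{\mF}$. It is then a parallel dual for the associated path.
\end{definition}

There is always a system $\mG'$ with all of these properties except, possibly, disjointness from $\mW$.

\begin{construction}\label{Con: tent}
Near each $f\in\mF$, choose the standard coordinates $(x,y,z,t)$ in which
\[
\mG=\{z=t=0\},\qquad \mR=\{y=0,\ z=1-x^2\},\qquad f=\{y=t=0,\ 0\le z\le1-x^2\}.
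\]
Push $\mG$ off itself along a normal field that equals $\partial_z$ in these charts. In each chart take the push-off to be a graph $\{z=h(x,y),\ t=0\}$, with $h>0$ and $h(x,0)>1-x^2$. The result $\mG'$ misses $\mF$ and is dual to $\mR$. It can be chosen in any neighborhood of $\mG\cup\mF$. The Whitney move along $f$ removes $\mR$ from the region $\{0\le z\le h,\ t=0\}$, so $\mG'$ is parallel to $\mG$ along $\mR^{\mF}$. \qed
\end{construction}

Fix a path $\mR_t$ with a parallel dual $\mG'$. In the manifold $X$ obtained by surgery on $\mG$, the spheres $\mG'$ form an unlink. They bound the balls $V_i$ obtained by capping off $G_i\times[0,1/2]$. We apply Construction \ref{Con: 12} with $U=\mG'$. Thus
\[
Y=N\cup\nu(c)\cup\nu(c'),\qquad N=M\setminus\nu(\mG\cup\mG'),
\]
where $c$ and $c'$ are the core circles of the surgeries on $\mG$ and $\mG'$.

\begin{proposition}\label{P: trade}
Let $y_s$ be an ambient isotopy of $Y$ that starts at the identity and fixes $\nu(c)$, and suppose that $y_1$ fixes $\nu(c')$. Let $\phi$ be the diffeomorphism of $M$ obtained by extending $y_1|_N$ by the identity. If $\phi(\mR_0)=\mR_1$, then $P(\mR_t)=P(\lambda)$, where $\lambda_s=y_s(c')$.
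\end{proposition}

\begin{proof}
We may append to $\mR_t$ a path of reparameterizations and framings, since such a path stays dual to $\mG$ and to $\mG'$. So we may assume that $\phi\circ\mR_0=\mR_1$ as framed embeddings.

Build a cobordism $T(\mR)$ from $Z_1$ by attaching 2-handles along $c\cup c'$, and then 3-handles along $\mR\subset M$. The two orders of attaching the 2-handles give two decompositions
\[
T(\mR)=Z(c')\cup Z(\mR,\mG)=Z(c)\cup Z(\mR,\mG'),
\]
where $Z(c)$ is $Z_1$ together with the 2-handles along $c$.

There are two diffeomorphisms $T(\mR_0)\to T(\mR_1)$. The first is the transport $\Psi$ along $\mR_t$. The second, $\Phi$, is the identity on $Z_1$, the track of $y_s$ on a collar of $Y$, the identity on the 2-handles, $\phi\times\id$ on a collar of $M$, and the identity on the 3-handles.

Consider the second decomposition. Both maps are the identity on $Z(c)$; for $\Phi$ this holds because $y_s$ fixes $\nu(c)$. Both carry the preferred structure of $Z(\mR_0,\mG')$ to that of $Z(\mR_1,\mG')$. For $\Psi$ this holds because $\mR_t$ stays dual to $\mG'$. For $\Phi$ it holds because there $\Phi$ is isotopic to the map induced by $\phi$. By (P1), $\Phi$ and $\Psi$ are isotopic relative to the bottom.

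Now consider the first decomposition, and let $\sigma_j$ be the preferred structure of $Z(\mR_j,\mG)$. On $Z(c')$, the map $\Psi$ is the identity and $\Phi$ is the transport along $\lambda$. On $Z(\mR_0,\mG)$, the map $\Phi$ is induced by $\phi$. Therefore
\[
\sigma'P(\lambda)\cup\sigma_1=\Phi_*(\sigma'\cup\sigma_0)=\Psi_*(\sigma'\cup\sigma_0)=\sigma'\cup\sigma_1P(\mR_t),
\]
and (P2) gives the result.
\end{proof}

The isotopies $y_s$ will come from the uniqueness of collars, used as in \cite{BG,KT}.

\begin{lemma}\label{L: collar}
Let $Q_0$ be a compact 3-manifold. Let $e_0,e_1\colon Q_0\times[0,1]\to H$ be embeddings in a 4-manifold that satisfy $e_j^{-1}(\partial H)=Q_0\times0$ and agree near $Q_0\times0$. Then there is an ambient isotopy $y_s$ of $H$, fixed near $\partial H$, with $y_1\circ e_0=e_1$.
\end{lemma}

\begin{proof}
Shrink the interval until $e_0$ is restricted to the region where the embeddings agree. Expand it again along $e_1$, and apply isotopy extension.
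\end{proof}

\begin{theorem}\label{T: qualitative}
If the ends of $\mR_t$ are dual to $\mG$ and the path has a parallel dual, then $P(\mR_t)\in\{1,\beta_X\}$.
\end{theorem}

\begin{proof}
Each component of $\mR_0$ or $\mR_1$ meets $\mG$ once and $\mG'$ once, and the signs are the same for $\mR_0$ and $\mR_1$. So after an isotopy of $\mR_1$ through systems dual to both $\mG$ and $\mG'$, the framed embeddings $\mR_0$ and $\mR_1$ agree near $\mG\cup\mG'$. Each meets $N$ in $k$ framed annuli that join $\partial\nu(c)$ to $\partial\nu(c')$.

The union of $\nu(c_i')$ with a thickened annulus is a copy of $(S^1\times D^2)\times[0,1]$ in the exterior of $\nu(c)$. It meets the boundary in $(S^1\times D^2)\times0$. The embeddings given by $\mR_0$ and $\mR_1$ agree near the boundary and on $\nu(c')$. Lemma \ref{L: collar} therefore provides an isotopy $y_s$ as in Proposition \ref{P: trade}, and Proposition \ref{P: 12} finishes the proof.
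\end{proof}

Together with Proposition \ref{P: dies}, this proves parts (1) and (2) of Theorem \ref{T: main}.

\section{Computing the exponent.}

In this section the intersection form of $X$ vanishes mod 2, and $\mF=\{f_a\}$ and $\mW=\{w_a\}$ agree near their boundaries. Let $E=M\setminus\nu(\mR\cup\mG)$. The disks $f_a$ and $w_a$ pair a positive point $p_a$ and a negative point $q_a$ of $R_{i(a)}\cap G_{j(a)}$. Let $o_i$ be the unpaired point of $R_i\cap G_i$.

A class $S\in H_2(E)$ is orthogonal in $M$ to $\mR$ and $\mG$. The orthogonal complement of these spheres is isometric to $H_2(X)$, so $S$ pairs evenly with all of $H_2(M)$. For a loop $\ell$ in $\mR\cup\mG$ we can therefore define $\lk(S,\ell)\in\BZ_2$ as the intersection number of $S$ with any 2-chain in $M$ bounded by $\ell$. It depends only on the class of $\ell$ in $H_1(\mR\cup\mG)$, and it is preserved by diffeomorphisms of $E$.

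\begin{definition}\label{D: eps}
Call $a$ \emph{diagonal} if $i(a)=j(a)$. Call $a\neq b$ \emph{opposite} if $i(a)=j(b)$ and $j(a)=i(b)$. For diagonal $a$, let $\ell_a$ run from $o_{i(a)}$ to $q_a$ in $\mR$ and return in $\mG$. Put $S_a=[w_a-f_a]\in H_2(E)$ and
\[
\eps(\mF,\mW)=\sum_{a\ \mathrm{diagonal}}\lk(S_a,\ell_a)+\sum_{a<b\ \mathrm{opposite}}\lk(S_a,\partial f_b)\ \in\BZ_2 .
\]
\end{definition}

For $a\neq b$ we have $\lk(S_a,\partial f_b)\equiv|w_a\cap f_b|$, so this is the number in Theorem \ref{T: main}. Each of the two systems is disjoint and framed, so for all $a$ and $b$,
\begin{equation}\label{E: skew}
S_a\cdot f_b+S_b\cdot f_a+S_a\cdot S_b=0 .
\end{equation}
In particular $\eps$ does not depend on the numbering of the disks.

\subsection{Dual spheres.}
Assume now that $\mG'$ is a parallel dual, and put $E'=M\setminus\nu(\mR\cup\mG\cup\mG')$. The spheres $T_a$ below are a version of Quinn's dual spheres \cite{Qu}.

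\begin{construction}\label{Con: duals}
The system $\mR$ is obtained from $\mR^{\mF}$ by finger moves along arcs $\gamma_a$ that miss $\mG'$. Let $\Delta_a$ be a small 3-ball normal to $\gamma_a$. It meets $\mR$ in a circle, the \emph{neck} of the finger. Its boundary $J_a\subset E'$ is the \emph{finger sphere}.

In $X$, the balls $V_i$, the balls $\Delta_a$, the solid $\nu(c)$, and what remains of $\mR$ and $\mF$ all lie in a regular neighborhood of $k$ 4-balls and the arcs $\gamma_a$. As $X$ is simply connected, we may take the ball $D$ of Construction \ref{Con: 12} to contain them all. Write $M=X^\circ\cup M^\circ$ accordingly. After a small isotopy, the $V_i$ miss the $\Delta_a$.

The sphere $R_i$ meets $\nu(G_i')=G_i'\times D^2$ in a fiber, whose boundary we identify with $\partial D^2$. Choose disjoint arcs in $\mR$ that run from $\partial D^2\setminus\{1\}$ to the points $p_a$. Each should cross its own neck once, and should otherwise miss the necks, the Whitney arcs and the points $o_i$. Let $\delta_a$ be the frontier of a thin neighborhood of the $a$-th arc. It has ends $\zeta_a^+,\zeta_a^-\in\partial D^2$, and it cuts off a disk in $\mR$ that meets $\mG$ only at $p_a$. Its word of crossings with the $V_r$ therefore satisfies
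\begin{equation}\label{E: delta}
m_r(\delta_a)\equiv1\pmod 2\quad\text{if and only if}\quad r=j(a).
\end{equation}
Put
\[
C_a^\pm=G'_{i(a)}\times\zeta_a^\pm,\qquad T_a=C_a^+\#_{\delta_a}C_a^- ,
\]
where the tube is the normal circle bundle of $\mR$ over $\delta_a$. The $T_a$ are disjoint spheres in $\partial E'$. They are dual there to the curves $\partial f_a=\partial w_a$.

In $Y$, the spheres $C_a^\pm$ bound normal 3-balls of $c'$. Together with the solid tube, these form a 3-ball bounded by $T_a$. Thicken this ball to a 3-handle $h_a$ attached to $E'$, with cocore arc $\alpha_a$, and let
\[
H=E'\cup\textstyle\bigcup_ah_a\subset Y\setminus\nu(c).
\]
The link $c'$ meets $H$ in two strands of each $h_a$, parallel to $\alpha_a$. \qed
\end{construction}

Let $\Lambda$ be the fundamental group of the space of framed embeddings of the arcs $\bigcup_a\alpha_a$ in $H$, relative to their ends. An element of $\Lambda$ extends to an ambient isotopy $y_s$ of $H$ such that $y_1$ fixes the handles $h_a$. Extend $y_s$ to $Y$ by the identity. We obtain a class $\phi=y_1|_{E'}\in\pi_0\Diff_\partial(E')$ and a loop of framed links $\lambda_s=y_s(c')$. Both are compatible with multiplication in $\Lambda$.

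\begin{lemma}\label{L: reduce}
Some element of $\Lambda$ has $\phi(\mF)=\mW$. For this element, $P(\mF,\mW)=P(\lambda)$.
\end{lemma}

\begin{proof}
Since $\partial f_a$ crosses $T_a$ once, the union of $h_a$ and a thickening of $f_a\cap E'$ is a 4-ball that meets $\partial H$ in a 3-ball. The same holds for $w_a$. Both disks carry the Whitney framing, so the two embeddings of this 4-ball can be chosen to agree on $h_a$ and near $\partial H$. Lemma \ref{L: collar} gives $y_s$. The diffeomorphism $\phi$ fixes $\mR$ and carries $\mF$ to $\mW$, so it carries $\mR^{\mF}$ to $\mR^{\mW}$. Apply Proposition \ref{P: trade}.
\end{proof}

\begin{lemma}\label{L: generators}
The group $\Lambda$ is generated by the following loops. Their bars may be taken to miss $\mF$, and to lie in $M^\circ$ except for a final segment in type \textup{(iii)}.
\begin{enumerate}
\item[(i)] Twirls whose bar runs from $\alpha_a$ to $\alpha_b$, where $a=b$ is allowed.
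\item[(ii)] Spinnings of $\alpha_a$ around $J_b$.
\item[(iii)] Spinnings of $\alpha_a$ around immersed spheres $\Sigma\subset X^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The handle $h_a$ cancels the 2-handle $\nu(f_a)$, so $H$ deformation retracts to $K=E'\setminus\nu(\mF)$. This is the exterior of the arcs $\gamma_a$ in $K_0=M\setminus\nu(\mR^{\mF}\cup\mG\cup\mG')$.

Since $\mG'$ is parallel to $\mG$ along $\mR^{\mF}$, the manifold $K_0$ is obtained from $X$ by removing $k$ balls and then $k$ boundary-parallel disks. Removing such a disk amounts to attaching a 1-handle. So $\pi_2K_0$ is generated, as a module over $\pi_1$, by spheres in $X^\circ$. Removing the arcs does not change $\pi_1$, and it adds their meridian spheres $J_b$ as generators of $\pi_2$. Since $X^\circ$ is simply connected, $\pi_1K=\pi_1(K\cap M^\circ)$.

The fundamental group of the space of maps of the arcs is $\bigoplus_a\pi_2H$. By Lemma \ref{L: Dax}, the listed loops generate the group of unframed loops. Every sphere involved has even self-intersection, so each of these loops has a framed lift. Framed lifts are unique.
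\end{proof}

\subsection{The generators.}

\begin{lemma}\label{L: compare}
For each generator in Lemma \ref{L: generators}, $P(\lambda)=\beta_X^{\,e}$ and $\eps(\mF,\phi\mF)=e$, where $e\in\BZ_2$ is as follows. In type \textup{(i)}, $e=1$ exactly when $a$ and $b$ are distinct and opposite. In type \textup{(ii)}, $e=1$ exactly when $a=b$ and $a$ is diagonal. In type \textup{(iii)}, $e=0$.
\end{lemma}

\begin{proof}
We first record some linking numbers. The sphere $T_b$ bounds a 3-ball in $\partial\nu(\mR\cup\mG')$, which meets $\mR\cup\mG$ in a small circle of $\mG$ around $p_b$. The sphere $J_b$ bounds $\Delta_b$, which meets $\mR\cup\mG$ in the neck. A sphere $\Sigma\subset X^\circ$ misses the simply connected manifold $M^\circ\supset\mR\cup\mG$. Hence
\begin{equation}\label{E: links}
\begin{gathered}
\lk(T_b,\partial f_a)=\lk(J_b,\ell_a)=\begin{cases}1&a=b,\\0&a\neq b,\end{cases}\\
\lk(T_b,\ell_a)=\lk(J_b,\partial f_a)=\lk(\Sigma,\,\cdot\,)=0 .
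\end{gathered}
\end{equation}

In types (i) and (ii), the loop $\lambda$ is supported in $Y^\circ$. So $P(\lambda)$ is determined by its top, which is $\phi$ extended by the identity over $D$. The meridian sphere of $\alpha_a$ is $T_a$, so (B1) identifies $\phi$ with a barbell diffeomorphism. We slide the ends of its bar $g$ on any cuff $T_a$ so that they lie on $C_a^+$.

\smallskip
\emph{Type (i) with $a\neq b$.} Here $\phi=\beta[T_a,T_b,g]$. By (B3), mod 2 we have $S_a=T_b$ and $S_b=T_a$, and the other classes $S_d$ vanish. By \eqref{E: links}, $\eps=1$ exactly when $a$ and $b$ are opposite.

By Lemma \ref{L: additive}, in $D$ the class $\phi$ is a product of four barbells with cuffs $C_a^\pm$ and $C_b^\pm$. Their bars are $g$, $\delta_a^{-1}g$, $g\delta_b$ and $\delta_a^{-1}g\delta_b$. Lemma \ref{L: words} applies to each. The pairs $\zeta_a^\pm$ and $\zeta_b^\pm$ span disjoint intervals, so $\eta$ is the same for all four, and the terms $\eta\,m_{i(a)}$ cancel. By \eqref{E: second difference} the total exponent is $m_{i(b)}(\delta_a)\,m_{i(a)}(\delta_b)$. By \eqref{E: delta} this is $1$ exactly when $a$ and $b$ are opposite.

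\smallskip
\emph{Type (i) with $a=b$.} The cuffs are two parallel copies of $T_a$. By (B3) all the classes $S_d$ vanish mod 2, so $\eps=0$.

The two copies are built on two parallel copies of the arc $v=\delta_a$, and the ends of one lie between the ends of the other. By (B2) we may take the outer copy as the first cuff. The four bars are $g$, $gv$, $v^{-1}g$ and $v^{-1}gv$. The first two have the same value $\eta_0$ of $\eta$, and the last two have the value $1+\eta_0$. With $i=i(a)$, the total exponent is
\[
m_i(v)^2+\eta_0\,m_i(v)+(1+\eta_0)\,m_i(v)\equiv0 .
\]

\smallskip
\emph{Type (ii).} Here $\phi=\beta[T_a,J_b,g]$. By (B3), $S_a=\pm J_b$ and the other classes vanish. By \eqref{E: links}, $\eps=1$ exactly when $a=b$ and $a$ is diagonal.

In $D$ we have $\phi=\beta[C_a^+,J_b,g]\,\beta[C_a^-,J_b,\delta_a^{-1}g]$. Apply Lemma \ref{L: unlinked} to each factor, using $\Delta_b$ and the balls from the proof of Lemma \ref{L: words}. Each factor counts pairs consisting of a crossing with $\Delta_b$ and a later crossing with $V_{i(a)}$. The pairs that lie entirely on $g$ are counted twice. If $a\ne b$, then $\delta_a$ misses $\Delta_b$, and there are no other pairs.

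If $a=b$, then $\delta_a^{-1}$ crosses $\Delta_a$ twice. Mod 2, what remains is the number of crossings with $V_{i(a)}$ between these two. That part of $\delta_a$ closes up along the neck to a loop that bounds a disk in $\mR$ meeting $\mG\cup\mG'$ only at $p_a$. So the number is odd exactly when $j(a)=i(a)$.

\smallskip
\emph{Type (iii).} The diffeomorphism $\phi$ is supported near $T_a\cup g\cup\Sigma$. So $S_a$ is a combination of $T_a$ and $\Sigma$, and the other classes vanish. By \eqref{E: links}, $\eps=0$.

The loop $\lambda$ moves only $c_i'$, where $i=i(a)$. By Lemma \ref{L: one eye} we may work in $X\#S^1\times S^3$. Pushing the two strands in $h_a$ along the bar conjugates $\lambda$ to a loop that is supported in $X^\circ$. This loop is based at a circle that meets $X^\circ$ in two arcs, and so has two arcs outside $X^\circ$.

One of these outer arcs, closed up in $X^\circ$, is freely homotopic to the union of $\delta_a$ and the short interval from $\zeta_a^+$ to $\zeta_a^-$. This union is the boundary of a disk in $\mR$ around $p_a$. If $j(a)\neq i$, it has intersection number $0$ with $B_i$. If $j(a)=i$, then $p_a$ and $o_i$ have the same sign. Comparing this disk with the disk $R^{\mF}_i\setminus\nu(G_i')$ then shows that the union, oriented along $c_i'$, is homologous to $c_i'$.

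In either case the two outer arcs have intersection numbers $0$ and $1$ with $B_i$, in some order. They lie in a punctured $S^1\times S^3$. So they can be isotoped, relative to their ends, to meet $B_i$ in a single point altogether. This isotopy commutes with a loop supported in $X^\circ$. Thus $\lambda$ is conjugate to a framed loop that stays dual to $B_i$, and $P(\lambda)=1$.
\end{proof}

\begin{theorem}\label{T: formula}
If the system has a parallel dual, then $P(\mF,\mW)=\beta_X^{\,\eps(\mF,\mW)}$.
\end{theorem}

\begin{proof}
For diffeomorphisms $\phi,\psi$ of $E'$ we have
\[
[\phi\psi f_a-f_a]=\phi_*[\psi f_a-f_a]+[\phi f_a-f_a],
\]
and $\phi$ preserves linking numbers. So $\eps(\mF,\phi\mF)$ is a homomorphism on $\Lambda$. So is $P(\lambda)$, which takes values in $\{1,\beta_X\}$ by Proposition \ref{P: 12}. By Lemmas \ref{L: generators} and \ref{L: compare}, $P(\lambda)=\beta_X^{\,\eps(\mF,\phi\mF)}$ on all of $\Lambda$. Now apply Lemma \ref{L: reduce}.
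\end{proof}

This completes the proof of Theorem \ref{T: main}.

\begin{remark}\label{R: D}
Let $X=S^4$. The finger arcs can be isotoped to standard position in the complement of $\mR^{\mF}\cup\mG$. So there is a Whitney system $\mA$, with interior disjoint from $\mF$, such that $(\mA,\mF)$ is in full embedded arc position in the sense of \cite{GGH}. Number the diagonal disks of one eye $A_1,f_1,A_2,f_2,\dots$ along the arc that starts at $o_i$. Then $\ell_b$ is homologous to $\sum_{a\le b}\partial A_a+\sum_{a<b}\partial f_a$.

Substitute this in Definition \ref{D: eps}. By \eqref{E: skew}, the intersections among the diagonal disks of $\mF$ and $\mW$ cancel. This leaves $\sum_{a\le b}|A_a\cap w_b|$ for each eye, together with the cross terms between different eyes. That is the formula for $\mD(\mA,\mW)$ in \cite{GGH}. Since $\mD$ is additive \cite{GGH} and $\mD(\mA,\mF)=0$, we get $\eps(\mF,\mW)=\mD(\mF,\mW)$. So the systems in Theorem \ref{T: formula} generate $\beta^{\mD}$. We do not use this remark.
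\end{remark}

\section{Cross families and disk replacement.}

\begin{corollary}\label{C: cross}
Let $X=S^4$, and let $\mG'$ be as in Construction \ref{Con: tent}. Suppose that the Whitney system $\mW$ is obtained from $\mF$ by tubing, along arbitrary arcs, to any number of spheres that miss $\mG'$. Then $(\mF,\mW)$ generates $\beta^{\eps(\mF,\mW)}$. In particular:
\begin{enumerate}
\item A single diagonal finger disk, tubed to its finger sphere, generates $\beta$.
\item The double cross generates $\beta$.
\item If $k\ge3$ and every finger goes from some $R_i$ to $G_{i+1}$, with indices mod $k$, then the system generates the identity.
\end{enumerate}
\end{corollary}

\begin{proof}
Generic arcs miss $\mG'$, and so do thin tubes around them. Thus $\mG'$ is a parallel dual, and Theorem \ref{T: formula} applies. In (1), $\eps=\lk(J_1,\ell_1)=1$.

In (2) there are two opposite finger disks $f_{12}$ and $f_{21}$, and each is tubed to Quinn's dual sphere for the other \cite[\S5]{GaH}. Each dual sphere is a small sphere tubed to two parallel copies of a component of $\mG'$, so it misses $\mG'$. There are no diagonal disks, and $|w_{12}\cap f_{21}|=1$. Hence $\eps=1$.

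In (3) there are no diagonal disks and no opposite pairs.
\end{proof}

\begin{definition}
Let $\mW$ and $\widetilde{\mW}$ be complete Whitney systems. We call $\widetilde{\mW}$ an \emph{untwisted replacement} for $\mW$ if each $\widetilde w_a$ has the same boundary as $w_a$, has interior disjoint from $\mW$, and near its boundary is a push-off of $w_a$ along the Whitney framing. In the coordinates of Construction \ref{Con: tent}, the last condition says that near the boundary $\widetilde w_a$ is a graph over $w_a$ in the $t$ direction.
\end{definition}

Tubing the disks of $\mW$ to spheres in the complement of $\mR\cup\mG\cup\mW$, with trivial normal bundles, and then pushing off, gives such a replacement.

\begin{corollary}\label{C: DRC}
Let $(\mR,\mG,\mF,\mW)$ be any finger-Whitney system in $X\#^kS^2\times S^2$, and let $\widetilde{\mW}$ be an untwisted replacement for $\mW$. If the intersection form of $X$ is nonzero mod $2$, then $P(\mF,\widetilde{\mW})=P(\mF,\mW)$. This includes every closed $X$ with $b_2>0$. Otherwise
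\[
P(\mF,\widetilde{\mW})=\beta_X^{\,n}\,P(\mF,\mW),\qquad n=\sum_{a\ \mathrm{diagonal}}\lk(\widetilde w_a-w_a,\ell_a),
\]
where the loops $\ell_a$ are those of $\mW$. Thus the disk replacement criterion holds for all untwisted replacements over $X$ if and only if $\beta_X=1$.
\end{corollary}

\begin{proof}
Apply Construction \ref{Con: tent} to $\mW$. Outside a collar of its boundary, $\widetilde{\mW}$ is a compact set disjoint from $\mG\cup\mW$. So it misses $\mG'$ there, provided that $\mG'$ is close enough to $\mG\cup\mW$. On the collar, the only points of $\widetilde w_a$ with $t=0$ lie in $w_a$. Since $\mG'$ lies in $\{t=0\}$ and misses $w_a$, it misses the collar too.

Scaling the $t$-coordinate of the graph to zero near the boundary keeps $\widetilde{\mW}$ disjoint from $\mG'$, and makes it agree with $\mW$ near the boundary. So Theorem \ref{T: main} applies to $(\mW,\widetilde{\mW})$. The second sum in $\eps$ vanishes, because $\widetilde w_a\cap w_b=\varnothing$ for $a\neq b$. Now use $P(\mF,\widetilde{\mW})=P(\mW,\widetilde{\mW})P(\mF,\mW)$.

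For the last statement, tubing a diagonal disk to its own finger sphere gives $n=1$.
\end{proof}

Every orientation-preserving diffeomorphism of $S^4$ is generated by some finger-Whitney system (see \cite[\S2]{GaH}). The diffeomorphism constructed in \cite{KPT} is not a power of $\beta$, so by Theorem \ref{T: main} none of its systems has a parallel dual. We finish by showing that the homotopy classes of the Whitney disks give no obstruction to having one.

\begin{proposition}\label{P: realize}
Let $X=S^4$, and let $\mF$ and $\mW$ be any two Whitney systems that agree near their boundaries. Then $\mW$ is homotopic in $E$, relative to the boundary, to a Whitney system $\mW'$ such that $(\mF,\mW')$ has a parallel dual. This system generates $\beta^{\eps(\mF,\mW)}$.
\end{proposition}

\begin{proof}
Take $\mG'$ from Construction \ref{Con: tent}, and form the spheres $T_a$ and $J_a$ as in Construction \ref{Con: duals}. The manifold $E\setminus\nu(\mF)$ is the exterior of a graph in $S^4$. So it is simply connected, and its second homology is generated by the $J_b$. We recover $E$ by attaching 2-handles with cocores $f_b$. Hence $E$ is simply connected, and $H_2(E)$ is generated by the $J_b$ and the $T_b$. Its intersection form vanishes.

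Orient the $T_b$ so that $T_b\cdot f_b=1$, and write $S_a=\sum_bn_{ab}T_b+\sum_bn'_{ab}J_b$. By \eqref{E: skew}, the matrix $(n_{ab})$ is skew-symmetric. Barbell diffeomorphisms of $E'$ act trivially on $H_2(E)$, so their effects on the classes of the $f_a$ add. By (B3), one with cuffs $T_a,T_b$, where $a\neq b$, changes only $n_{ab}=-n_{ba}$, and does so by $\pm1$. One with cuffs $T_a,J_b$ changes only $n'_{ab}$, by $\pm1$.

A suitable product $\phi$ of these and their inverses therefore has $[\phi f_a-f_a]=S_a$ for all $a$. The system $\mW'=\phi(\mF)$ misses $\mG'$. It is homotopic to $\mW$ by the Hurewicz theorem, and $\eps(\mF,\mW')=\eps(\mF,\mW)$. Apply Theorem \ref{T: formula}.
\end{proof}

\begin{thebibliography}{GGHKP}

\bibitem[BG]{BG} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Ce]{Ce} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

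\bibitem[Da]{Dax} J.-P.~Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

\bibitem[FGHK]{FGHK} E.~Fern\'andez, D.~Gay, D.~Hartman and D.~Kosanovi\'c, \emph{Grasper families of spheres in $S^2\times D^2$ and barbell diffeomorphisms of $S^1\times S^2\times I$}, arXiv:2412.07467.

\bibitem[Ga1]{Ga2} D.~Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021), 483--513.

\bibitem[Ga2]{Ga3} D.~Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem[GGH]{GGH} D.~Gabai, D.~Gay and D.~Hartman, \emph{Pseudo-isotopy and diffeomorphisms of the 4-sphere I: loops of spheres}, arXiv:2505.12088.

\bibitem[GGHKP]{GGHKP} D.~Gabai, D.~Gay, D.~Hartman, V.~Krushkal and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, Forum Math. Pi \textbf{14} (2026), e9.

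\bibitem[GaH]{GaH} D.~Gabai and D.~Hartman, \emph{Sliding 2-handles over 3-handles and the barbell diffeomorphism}, arXiv:2611.14771.

\bibitem[Gay1]{Gay} D.~Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos twins}, Algebr. Geom. Topol. \textbf{25} (2025).

\bibitem[Gay2]{Gay2} D.~Gay, \emph{On Watanabe's theta graph diffeomorphism in the 4-sphere}, arXiv:2408.01324.

\bibitem[GH]{GH} D.~Gay and D.~Hartman, \emph{Relations amongst twists along Montesinos twins in the 4-sphere}, Algebr. Geom. Topol. \textbf{25} (2025).

\bibitem[HW]{HW} A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[KPT]{KPT} S.~Kang, J.~Park and M.~Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem[KM]{KM} M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963), 504--537.

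\bibitem[Ko]{Ko} D.~Kosanovi\'c, \emph{Diffeomorphisms of 4-manifolds from graspers}, arXiv:2405.05822.

\bibitem[KT]{KT} D.~Kosanovi\'c and P.~Teichner, \emph{A new approach to light bulb tricks: disks in 4-manifolds}, Duke Math. J. \textbf{173} (2024).

\bibitem[Qu]{Qu} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\end{thebibliography}

\end{document}
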